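\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\oW}{\overline W}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\one}{\mathbf 1}
\newcommand{\qed}{\hfill\rule{.2cm}{.2cm}\par\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title{Rate of convergence for polymers in the $L^2$ region:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $W_n$ be the normalized partition function of the directed polymer on $\Z^d$, $d\ge3$, and let $W$ be its limit. Comets and Liu showed that $n^{(d-2)/4}(W-W_n)/W_n$ is asymptotically Gaussian at high temperature, and Cosco and Nakajima extended this to the whole $L^2$ region. We give a short proof in the whole region, including stable and mixing convergence. It rests on two orthogonal expansions. It needs no fourth moment of $W_n$, no local limit theorem for polymers, and no appeal to a martingale central limit theorem.
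\\[.3cm]\textbf{Keywords:} Directed polymers, weak disorder, rate of convergence, orthogonal expansion, stable and mixing convergence.
\\[.3cm]\textbf{AMS subject classifications:} Primary 60K37. Secondary 60F05, 82D60.
\end{abstract}

\section{The polymer model and statement of the result}

\subsection{Motivation}

In dimension $d\ge3$ and at high temperature, the normalized partition function $W_n$ of a directed polymer converges to a positive limit $W$ \cite{Bol,IS}. Comets and Liu \cite{CL} identified the error: $W-W_n$ is of order $n^{-(d-2)/4}$, and after rescaling it converges to $W$ times an independent Gaussian variable. This contrasts with the Galton--Watson martingale, where the rate is exponential and the random factor is $W^{1/2}$ \cite{Heyde}. Cosco and Nakajima \cite{CN} later obtained the same result whenever $(W_n)$ is bounded in $L^2$.

Both proofs apply a martingale central limit theorem, with a random limiting variance, to the increments $W_{k+1}-W_k$. Their conditional variances are sums of squares of point-to-point partition functions, and the work lies in controlling these sums. In \cite{CL} this is done by a computation with four replicas. In \cite{CN} it is done with the local limit theorem for polymers \cite{Sinai,Vargas}, a heat kernel bound, truncation and homogenization. A Lindeberg condition must then be checked separately. The polymer local limit theorem now has a short proof \cite{JL}, but it is only one of these steps.

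In this paper we expand $W$ in the opposite direction of time. This writes $W-1$ as a linear combination, with deterministic coefficients, of a \emph{stationary orthogonal} field. Let $X_n$ be the part of this series carried by the times $k\ge n$. It is independent of $W_n$, and we prove two things:
\begin{itemize}
\item $W-W_n=W_nX_n+o(n^{-(d-2)/4})$ in $L^2$, from an exact formula for the error;
\item $n^{(d-2)/4}X_n$ is asymptotically Gaussian, by a direct computation of its characteristic function.
\end{itemize}
The factor $W$ in the limit and the mixing property then come from independence.

Several ideas have precedents. The variable $X_n$ is a spatial average of centered partition functions, and Gaussian limits for such averages are known in the $L^2$ region. Lygkonis and Zygouras \cite{LZ} use chaos expansions and the fourth moment theorem, and they single out the first point of the expansion when computing the variance; see \cite{CNN} for the continuous model. Factorizations into an early and a late part appear in \cite{Sinai} and, for $d=2$, in \cite{CSZ,CD}. Gaussian limits from second moments alone are the subject of \cite{CC}. Our two lemmas are of a classical kind, and their sources are indicated where they are stated. What we contribute is the short route to the theorem through identities \eqref{eq:first} and \eqref{eq:exact}.

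\subsection{Notations}

$\bullet$ {\it The random walk:} under $P$, $(S_k)_{k\ge0}$ is the simple random walk on $\Z^d$, $d\ge3$, started at $0$. We write $P[\,\cdot\,]$ for the expectation, $\pi_d\in(0,1)$ for the probability of returning to $0$, and
\[
p_k(x)=P(S_k=x),\qquad q_k=\sum_xp_k(x)^2=p_{2k}(0),\qquad r_n=\sum_{k\ge n}q_k .
\]
Thus $r_1=\pi_d/(1-\pi_d)$. The local limit theorem for the simple random walk \cite[Theorem 1.2.1]{Lawler} states that, for fixed $y$,
\begin{equation}\label{eq:llt}
p_m(y)\sim2\Big(\frac d{2\pi m}\Big)^{d/2}\qquad\text{as }m\to\infty\text{ with }m\equiv\|y\|_1 \pmod 2 .
\end{equation}
In particular, with $C$ denoting from now on finite constants that may change from line to line,
\begin{equation}\label{eq:qr}
q_k\le Ck^{-d/2}\quad(k\ge1),\qquad r_n\sim c_d\,n^{-(d-2)/2},\qquad c_d:=\frac4{d-2}\Big(\frac d{4\pi}\Big)^{d/2}.
\end{equation}

\noindent
$\bullet$ {\it The environment:} under $\PP$, with expectation $\E$, the real variables $\eta(z)$, $z=(k,x)\in\N\times\Z^d$, are i.i.d.; here $\N=\{0,1,\dots\}$. We assume that $\lambda(\beta)=\ln\E e^{\beta\eta(0,0)}$ is finite for all $\beta\in\R$, and we put $\lambda_2=\lambda(2\beta)-2\lambda(\beta)$. The variables
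\[
\xi(z)=e^{\beta\eta(z)-\lambda(\beta)}-1
\]
are i.i.d.\ and centered, with variance $\kappa=e^{\lambda_2}-1$. Let $\cG_n$ and $\cT_n$ be the $\sigma$-fields generated by the $\eta(k,x)$ with $k<n$ and with $k\ge n$ respectively. The shift $\theta_z$ is defined by $\theta_z\eta=\eta(z+\cdot)$.

\medskip\noindent
$\bullet$ {\it The partition functions:} with the convention of \cite{CL}, set
\[
e_n=\prod_{0\le j<n}\big(1+\xi(j,S_j)\big),\qquad W_n=P[e_n],\qquad W_n(y)=P[e_n\one_{S_n=y}].
\]
Then $(W_n)$ is a positive $(\cG_n)$-martingale, with a.s.\ limit $W$. Throughout, we assume
\[
\textbf{(L2)}\qquad\lambda_2<\ln(1/\pi_d),\qquad\text{or equivalently}\qquad\kappa r_1<1 .
\]
We recall two classical facts \cite{Bol}. First, under \textbf{(L2)}, $W_n\to W$ in $L^2$ and
\[
\E W^2=\frac{(1-\pi_d)e^{\lambda_2}}{1-\pi_de^{\lambda_2}} .
\]
Indeed, $\E W_n^2$ increases to the expectation of $e^{\lambda_2N}$, where $N\ge1$ is the geometric number of meetings of two independent walks. Second, $W>0$ a.s., because $\{W=0\}$ is a tail event and $\E W=1$.

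We also use the partition function without its weight at time $0$:
\[
\oW_n=P\Big[\prod_{1\le j\le n}\big(1+\xi(j,S_j)\big)\Big]=\frac{W_{n+1}}{1+\xi(0,0)},\qquad\oW=\lim_{n\to\infty}\oW_n .
\]
These variables are $\cT_1$-measurable, hence independent of $\xi(0,0)$. So $\oW_n\to\oW$ in $L^2$, and $\E\oW^2=e^{-\lambda_2}\E W^2$.

\subsection{The Gaussian limit}

Following R\'enyi \cite{Renyi}, a convergence in distribution is {\it stable} if the sequence has a limit law under $\PP(\,\cdot\,|B)$ for every event $B$ of positive probability. It is {\it mixing} if, in addition, this law is the same for all $B$.

\begin{theorem}[\cite{CL} for small $|\beta|$; \cite{CN}]\label{th:main}
Let $d\ge3$ and assume {\rm\bf(L2)}. As $n\to\infty$,
\begin{align}
n^{\frac{d-2}4}(W-W_n)&\longrightarrow\sigma_1WG\quad\text{in distribution},\label{eq:stable}\\
n^{\frac{d-2}4}\,\frac{W-W_n}{W_n}&\longrightarrow\sigma_1G\quad\text{in distribution},\label{eq:mixing}
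\end{align}
where $G$ is a standard Gaussian variable independent of $W$, and
\begin{equation}\label{eq:sigma}
\sigma_1^2=c_d\,\kappa\,\E\oW^2=c_d\,\frac{(1-\pi_d)(e^{\lambda_2}-1)}{1-\pi_de^{\lambda_2}} .
\end{equation}
The convergence \eqref{eq:stable} is stable and the convergence \eqref{eq:mixing} is mixing.
\end{theorem}

Since $\lambda_2\to0$ as $\beta\to0$, condition \textbf{(L2)} holds on an interval $|\beta|<\beta_0$, so this contains Theorem 1.1 of \cite{CL}. The variance is written there as $\mathfrak K_d\mathfrak Z_d(1-\pi_d)\Var(W)$, with
\[
\mathfrak K_d=\frac{d\,\Gamma(d/2)}{(d-2)\pi^{d/2}},\qquad\mathfrak Z_d=\frac{(d/4)^{(d-2)/2}}{\Gamma(d/2)} .
\]
This agrees with \eqref{eq:sigma}, because $\mathfrak K_d\mathfrak Z_d=c_d$ and $\Var(W)=\kappa/(1-\pi_de^{\lambda_2})$.

\medskip
{\bf Organization of the paper:} Section \ref{sec:2} derives the two expansions and uses them to compare $W-W_n$ with $W_nX_n$. Section \ref{sec:3} proves a central limit theorem for weighted sums and deduces Theorem \ref{th:main}.

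\section{The orthogonal structure}\label{sec:2}

\subsection{Two expansions}

For $f\in L^2(\cT_1)$ write $f_z=f\circ\theta_z$; this variable depends only on times strictly later than that of $z$. Let $f,g\in L^2(\cT_1)$, and let $z\ne z'$ with $z$ not later than $z'$. Then $\xi(z)$ is independent of $(f_z,\xi(z'),g_{z'})$, so $\xi(z)f_z$ and $\xi(z')g_{z'}$ are orthogonal. Consequently, for $a\in\ell^2(\N\times\Z^d)$, the series
\begin{equation}\label{eq:iso}
I(a,f)=\sum_za(z)\,\xi(z)f_z\qquad\text{converges in $L^2$, and}\qquad\|I(a,f)\|_2=\sqrt\kappa\,\|a\|_2\|f\|_2 .
\end{equation}

\medskip\noindent
{\it Expansion along the first factor.} Apply $P$ to the telescoping identity
\[
e_m-1=\sum_{k<m}\xi(k,S_k)\prod_{k<j<m}\big(1+\xi(j,S_j)\big).
\]
The Markov property gives $W_m-1=\sum_{k<m}\sum_xp_k(x)\,\xi(k,x)\,\oW_{m-k-1}\circ\theta_{k,x}$. Viewing $p$ as an element of $\ell^2(\N\times\Z^d)$, we get by orthogonality
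\[
\|W_m-1-I(p,\oW)\|_2^2=\kappa\sum_{k<m}q_k\|\oW-\oW_{m-k-1}\|_2^2+\kappa\,r_m\E\oW^2 ,
\]
which tends to $0$ by dominated convergence. Hence
\begin{equation}\label{eq:first}
W-1=\sum_{k\ge0}\sum_xp_k(x)\,Y(k,x),\qquad\text{where }Y(z)=\xi(z)\,\oW\circ\theta_z .
\end{equation}
We define the $\cT_n$-measurable variable
\begin{equation}\label{eq:X}
X_n=\sum_{k\ge n}\sum_xp_k(x)\,Y(k,x).
\end{equation}

\medskip\noindent
{\it Expansion along the last factor.} Telescoping the other way, $e_n-1=\sum_{j<n}e_j\,\xi(j,S_j)$. So, for $k\ge n$,
\begin{equation}\label{eq:last}
P[e_n\one_{S_k=x}]=p_k(x)+\sum_{j<n}\sum_yW_j(y)\,\xi(j,y)\,p_{k-j}(x-y).
\end{equation}
The variables $W_j(y)\xi(j,y)$ are centered and orthogonal, with variances $\kappa\,\E W_j(y)^2$. Indeed, in a product of two distinct ones, a factor $\xi$ with the larger time index is independent of the three other factors.

\subsection{Factorization in $L^2$}

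\begin{proposition}\label{prop}
As $n\to\infty$, $\;\|W-W_n-W_nX_n\|_2^2=o\big(n^{-(d-2)/2}\big)$.
\end{proposition}

\noindent{\bf Proof.} By the Markov property, $W-W_n=\sum_yW_n(y)\,(W\circ\theta_{n,y}-1)$, a finite sum. Insert \eqref{eq:first} shifted by $(n,y)$, and note that $\sum_yW_n(y)p_{k-n}(x-y)=P[e_n\one_{S_k=x}]$. This gives
\[
W-W_n-W_nX_n=\sum_{k\ge n}\sum_xb_n(k,x)\,Y(k,x),\qquad b_n(k,x)=P[e_n\one_{S_k=x}]-W_n\,p_k(x).
\]
Summing \eqref{eq:last} over $x$ gives $W_n=1+\sum_{j<n}\sum_yW_j(y)\xi(j,y)$. Combined with \eqref{eq:last} itself, this yields
\[
b_n(k,x)=\sum_{j<n}\sum_yW_j(y)\,\xi(j,y)\,\big[p_{k-j}(x-y)-p_k(x)\big].
\]
The coefficients $b_n$ are $\cG_n$-measurable, and the $Y(k,x)$, $k\ge n$, are independent of $\cG_n$. We use \eqref{eq:iso} conditionally on $\cG_n$, then the orthogonality of the $W_j(y)\xi(j,y)$, and obtain
\begin{equation}\label{eq:exact}
\|W-W_n-W_nX_n\|_2^2=\kappa^2\,\E\oW^2\,\sum_{j<n}\sum_y\E\big[W_j(y)^2\big]\,\Delta_n(j,y),
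\end{equation}
where
\[
\Delta_n(j,y)=\sum_{k\ge n}\sum_x\big[p_{k-j}(x-y)-p_k(x)\big]^2=r_{n-j}+r_n-2\sum_{k\ge n}p_{2k-j}(y).
\]
Clearly $0\le\Delta_n(j,y)\le2r_{n-j}$. Only the pairs with $p_j(y)>0$ contribute to \eqref{eq:exact}. For such a pair, fixed, \eqref{eq:llt} gives $q_{k-j}\sim q_k\sim p_{2k-j}(y)$ as $k\to\infty$, and therefore $\Delta_n(j,y)=o(r_n)$.

To sum over $(j,y)$ we need one standard renewal bound, proved in the next subsection; see \cite[Theorem 2.2]{Giacomin} for sharp asymptotics of this type.

\begin{lemma}\label{lem:renewal}
The numbers $u_n=\sum_y\E\big[W_n(y)^2\big]$ satisfy $u_n\le Cn^{-d/2}$ for $n\ge1$.
\end{lemma}

For $j\le n/2$, the ratio $\Delta_n(j,y)/r_n$ is uniformly bounded, by \eqref{eq:qr}. Since $\sum_ju_j<\infty$, dominated convergence shows that these terms contribute $o(r_n)$ to the sum in \eqref{eq:exact}. The other terms contribute at most
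\[
2\sum_{n/2<j<n}u_j\,r_{n-j}\le Cn^{-(d-2)/2}\cdot\frac1n\sum_{m=1}^nr_m=o\big(n^{-(d-2)/2}\big),
\]
because $r_m\to0$. \qed

\subsection{Proof of the renewal bound}

\noindent{\bf Proof of Lemma \ref{lem:renewal}.} Take $k=n$ in \eqref{eq:last}, compute the second moment and sum over $x$. This gives $u_n=q_n+\kappa\sum_{j<n}u_jq_{n-j}$, with $u_0=1$. Iterating, for $n\ge1$,
\[
u_n=(1+\kappa)\sum_{\ell\ge1}\kappa^{\ell-1}\sum_{\substack{m_1+\dots+m_\ell=n\\ m_1,\dots,m_\ell\ge1}}q_{m_1}\cdots q_{m_\ell}.
\]
One of the $\ell$ indices is at least $n/\ell$. Bound its factor by $C(\ell/n)^{d/2}$ and sum freely over the other indices:
\[
u_n\le Cn^{-d/2}\sum_{\ell\ge1}\ell^{1+d/2}(\kappa r_1)^{\ell-1}.
\]
The series converges, since $\kappa r_1<1$. \qed

\section{Proof of the central limit theorem}\label{sec:3}

The following lemma belongs to the theory of weighted sums of stationary fields; see \cite{KVW} for general results. We prove it directly, with the classical device of dividing by conditional characteristic functions (see \cite{Jak}). As in the homogenization step of \cite{CN}, the variance concentrates by finite-range dependence. Here the isometry \eqref{eq:iso} makes the reduction to that case immediate.

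\begin{lemma}\label{lem:clt}
Let $f\in L^2(\cT_1)$, and let $a_n\in\ell^2(\N\times\Z^d)$ be deterministic, with $\|a_n\|_2^2\to c<\infty$ and $\|a_n\|_\infty\to0$. Then $I(a_n,f)$ converges in distribution to the centered Gaussian law with variance $v=c\,\kappa\,\E f^2$.
\end{lemma}

\noindent{\bf Proof.} Fix $t\in\R$. By \eqref{eq:iso},
\[
\big|\E e^{itI(a,f)}-\E e^{itI(a',f')}\big|\le|t|\sqrt\kappa\,\big(\|a\|_2\|f-f'\|_2+\|a-a'\|_2\|f'\|_2\big).
\]
We may therefore assume that each $a_n$ has finite support, and that $f$ is a bounded function of finitely many $\eta(k,x)$ with $k\ge1$; such functions are dense in $L^2(\cT_1)$.

Let $\varphi(s)=\E e^{is\xi(0,0)}$, so that $\varphi(s)=\exp\{-\kappa s^2/2+o(s^2)\}$ as $s\to0$. Put
\[
\Phi_n=\prod_z\varphi\big(t\,a_n(z)f_z\big),\qquad V_n=\sum_za_n(z)^2f_z^2 .
\]
The arguments of $\varphi$ tend to $0$ uniformly, and $V_n\le C$. Hence $\Phi_n=\exp\{-\kappa t^2V_n/2+o(1)\}$, uniformly in the environment. Next, $\E V_n\to c\,\E f^2$. Moreover, each $f_z$ is independent of $f_{z'}$ for all but a bounded number of sites $z'$, so
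\[
\Var(V_n)\le C\|a_n\|_\infty^2\|a_n\|_2^2\longrightarrow0 .
\]
Thus, for large $n$, the variables $1/\Phi_n$ are uniformly bounded, and they converge to $e^{vt^2/2}$ in probability, hence in $L^1$.

On the other hand, for large $n$,
\[
\E\bigg[\frac{e^{itI(a_n,f)}}{\Phi_n}\bigg]=\E\prod_z\frac{e^{it\,a_n(z)f_z\,\xi(z)}}{\varphi\big(t\,a_n(z)f_z\big)}=1 .
\]
To see this, pick a site $z$ of smallest time in the support of $a_n$. The variable $\eta(z)$ enters the product only through $\xi(z)$, and integrating it out turns the factor of $z$ into $1$. Repeat until no factor is left. We conclude that
\[
\big|1-e^{vt^2/2}\,\E e^{itI(a_n,f)}\big|\le\E\big|\Phi_n^{-1}-e^{vt^2/2}\big|\longrightarrow0 ,
\]
which proves the lemma. \qed

\noindent{\bf Proof of Theorem \ref{th:main}.} Let $G_n=n^{(d-2)/4}X_n$. By \eqref{eq:X}, $G_n=I(a_n,\oW)$ with $a_n(k,x)=n^{(d-2)/4}p_k(x)\one_{k\ge n}$. From \eqref{eq:qr} and $p_k(x)^2\le q_k$, we have $\|a_n\|_2^2\to c_d$ and $\|a_n\|_\infty^2\le C/n$. Lemma \ref{lem:clt} shows that $G_n\to\sigma_1G$ in distribution.

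Let $Z$ be any bounded complex random variable, and let $\cG_\infty=\sigma(\eta)$. Then $\E[Z|\cG_n]\to\E[Z|\cG_\infty]$ in $L^1$. Since $G_n$ is $\cG_\infty$-measurable and independent of $\cG_n$,
\[
\E\big[Ze^{itG_n}\big]=\E\big[\E[Z|\cG_n]\,e^{itG_n}\big]+o(1)=\E[Z]\;\E\big[e^{itG_n}\big]+o(1)\longrightarrow\E[Z]\,e^{-\sigma_1^2t^2/2}.
\]
Take $Z=\one_Be^{isW}$ with $\PP(B)>0$ and $s\in\R$. We find that, under $\PP(\,\cdot\,|B)$, the pair $(W,G_n)$ converges in distribution to $(W,\sigma_1G)$, with $G$ standard Gaussian and independent of $W$.

Finally, Proposition \ref{prop} gives
\[
n^{\frac{d-2}4}(W-W_n)=W_nG_n+\varepsilon_n,\qquad\varepsilon_n\to0\text{ in probability},
\]
and $W_n\to W>0$ a.s. By Slutsky's lemma, \eqref{eq:stable} and \eqref{eq:mixing} hold under every $\PP(\,\cdot\,|B)$. So both convergences are stable. The limit law in \eqref{eq:mixing} does not depend on $B$, so that convergence is mixing. \qed

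\begin{remark}[Rate in $L^2$]
By independence, $\|W_nX_n\|_2^2=\kappa\,r_n\,\E\oW^2\,\E W_n^2$. Hence Proposition \ref{prop} also gives $\|W-W_n\|_2^2\sim\sigma_1^2\,\E[W^2]\,n^{-(d-2)/2}$ in the whole $L^2$ region.
\end{remark}

\end{document}
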